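\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate, fullpage}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\GG}{\mathcal{G}}
\renewcommand{\bar}{\overline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title[Dynatomic Curves at Primes Dividing the Degree]{On the Reduction of Dynatomic Curves at Primes Dividing the Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The dynatomic curve $X_1(n)$ parameterizes points of period $n$ for the polynomials $x^d+c$. The known criteria for its good and bad reduction, due to Morton and to Doyle, Krieger, Obus, Pries, Rubinstein-Salzedo and West, exclude the primes dividing $d$. We decide the question of potentially good reduction at these primes for all $d$ and $n$. Apart from the case $(d,n)=(4,2)$, the curve has potentially good reduction at $p\mid d$ if and only if $d=p$ and $1+T+\dots+T^{n-1}$ is irreducible modulo $p$. When $d=p$ and $p\nmid n$, we construct a semistable model whose components are the curves of cyclotomic function fields. The same degeneration proves that, for quadratic H\'enon maps with a fixed Jacobian satisfying a $2$-adic condition, the curves of points of odd period are irreducible.
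\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $d\geq 2$, and write $f_c^n$ for the $n$-th iterate of
\[
f_c(x)=x^d+c.
\]
The \textbf{dynatomic polynomials} $\Phi_n\in\ZZ[x,c]$ are defined by the identities
\[
f_c^n(x)-x=\prod_{m\mid n}\Phi_m(x,c).
\]
Let $Y_1(n)$ be the plane curve $\Phi_n=0$, and let $X_1(n)$ be its complete nonsingular model over $\QQ$. All but finitely many points of $Y_1(n)$ are pairs $(x,c)$ such that $x$ has exact period $n$ under $f_c$. The quotient of $X_1(n)$ by the automorphism $\sigma(x,c)=(f_c(x),c)$ is denoted $X_0(n)$.

Descent and $L$-series computations on these curves require knowledge of their bad fibers. The problem of characterizing the primes of bad reduction was taken up by Morton \cite{Morton96} and by Doyle, Krieger, Obus, Pries, Rubinstein-Salzedo and West \cite{DKOPRW}. Their results involve an integer $D_n$, the discriminant of a polynomial whose roots are the finite branch points of $c\colon X_1(n)\to\PP^1$.

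\begin{thm}[\cite{Morton96,DKOPRW}]
Let $p$ be a prime not dividing $d$. If $p\nmid D_n$, then $Y_1(n)$ is nonsingular modulo $p$. If $\ord_p D_n=1$, or if $p\mid n$ and $n>3$, then it is singular modulo $p$.
\end{thm}

This paper treats the excluded primes, those dividing $d$. At such a prime the plane model is misleading. It is always nonsingular, since the $x$-derivative of $f_c^n(x)-x$ reduces to $-1$, and yet the complete curve may or may not degenerate. For $d=2$, explicit equations show that $X_0(5)$ has good reduction at $2$ \cite{FPS}, whereas $X_0(6)$ does not \cite{Stoll}. The answer in general is governed by the polynomial
\[
\Theta_n=1+T+\dots+T^{n-1}\in\FF_p[T].
\]
We say that a curve over $\QQ$ has \textbf{potentially good reduction} at $p$ if it has a smooth proper model over the ring of integers of a finite extension of $\QQ_p$.

\begin{thm}\label{Thm: Criterion}
Let $n\geq2$, and let $p$ be a prime dividing $d$. Then $X_1(n)$ has potentially good reduction at $p$ if and only if one of the following holds:
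\begin{enumerate}[\textup(a\textup)]
\item $d=p$ and $\Theta_n$ is irreducible in $\FF_p[T]$;
\item $d=4$ and $n=2$.
\end{enumerate}
In case \textup{(a)} the curve has good reduction over $\QQ_p(\zeta_p)$.
\end{thm}

The polynomial $\Theta_n$ is irreducible exactly when $n=2$, or $n$ is a prime and $p$ is a primitive root modulo $n$. Thus the quadratic curves $X_1(n)$ with $n\ge2$ have good reduction at $2$ for
\[
n=2,\ 3,\ 5,\ 11,\ 13,\ 19,\ 29,\ 37,\ \dots,
\]
and the assertion that this list is infinite is the qualitative form of Artin's primitive root conjecture for the base $2$.

When $d=p$ and $p\nmid n$ we can describe the reduction completely. Let $\MM_n$ be the set of monic divisors of $\Theta_n$ that divide no $\Theta_m$ with $m$ a proper divisor of $n$. For a monic $M\in\FF_p[T]$, let $\varphi(M)$ be the order of $(\FF_p[T]/M)^\times$, and let $K_M$ be the $M$-th cyclotomic function field.

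\begin{thm}\label{Thm: Semistable}
Let $d=p$ be a prime, and let $n\geq 2$ be prime to $p$. Then $X_1(n)$ has a semistable model over $\ZZ_p[\zeta_p]$ with the following special fiber.
\begin{enumerate}[\textup(a\textup)]
\item Its components are nonsingular, geometrically irreducible curves $\Gamma_M$, indexed by $M\in\MM_n$. The function field of $\Gamma_M$ is $K_{TM}$.
\item If $M,MP\in\MM_n$ and $P$ is irreducible, then $\Gamma_M$ and $\Gamma_{MP}$ cross transversally in $(p-1)\varphi(M)\deg P$ geometric points. There are no other intersections.
\end{enumerate}
\end{thm}

For $d=2$ no extension of the base is needed, and this has a global consequence.

\begin{thm}\label{Thm: Quadratic}
Let $d=2$ and $n\geq5$.
\begin{enumerate}[\textup(a\textup)]
\item If $n$ is a prime and $2$ is a primitive root modulo $n$, then $X_0(n)$ has good reduction at $2$. Otherwise it does not have potentially good reduction at $2$.
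\item If $n$ is odd, then $X_0(n)$ is semistable at $2$, and it has bad reduction at some odd prime.
\end{enumerate}
\end{thm}

Our last result concerns the H\'enon maps $(x,x')\mapsto(x^2+c-\delta x',\,x)$ with a fixed Jacobian $\delta$. Their periodic orbits correspond to the periodic solutions of
\begin{equation}\label{Eq: Henon}
x_{i+1}+\delta x_{i-1}=x_i^2+c .
\end{equation}
Let $Y_\delta(n)$ be the Zariski closure of the set of $(c,x_0,\dots,x_{n-1})$ that give a solution of exact period $n$. For $\delta=0$ this is the quadratic curve $Y_1(n)$, which Bousch \cite{Bousch} proved to be irreducible.

\begin{thm}\label{Thm: Henon}
Let $n\geq3$ be odd, and let $\delta\in\bar{\QQ}_2$ satisfy $|\delta^n-1|_2\geq1$. Then $Y_\delta(n)$ is a geometrically irreducible curve. Its geometric genus is at least $2$ if $n\geq5$.
\end{thm}

The hypothesis holds for every odd $n$ when $\delta$ is a rational number with even numerator or even denominator. An example is the Jacobian $\delta=-3/10$ of H\'enon's original map \cite{Henon}. For such $\delta$ and each odd $n\geq 5$, Faltings' theorem then shows that only finitely many $c$ in a given number field admit a point of period $n$ over that field.

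We do not improve on \cite{DKOPRW} for an individual prime $p\nmid d$. When $d\neq p$ or $p\mid n$, we find enough of the stable reduction to prove Theorem~\ref{Thm: Criterion}, but not all of it.

In \S\ref{Sec: Carlitz} we compare Theorem~\ref{Thm: Semistable} with its counterpart for modular curves and recall the Carlitz module. Section~\ref{Sec: Geometry} collects the facts about curves in characteristic zero that we need. We build the integral model and prove Theorem~\ref{Thm: Semistable} in \S\ref{Sec: Model}. Theorem~\ref{Thm: Criterion} is proved in \S\ref{Sec: Criterion}, Theorem~\ref{Thm: Quadratic} in \S\ref{Sec: Quadratic}, and Theorem~\ref{Thm: Henon} in \S\ref{Sec: Henon}. No proof depends on machine computation.

\section{The modular curve analogy and the Carlitz module}\label{Sec: Carlitz}

The elliptic modular curve of level $\Gamma_1(p)$ has a semistable model over $\ZZ_p[\zeta_p]$. Its special fiber consists of two Igusa curves, which are abelian covers of the $j$-line, crossing at the supersingular points \cite{DR}. In Theorem~\ref{Thm: Semistable} the Igusa curves are replaced by abelian covers of the $T$-line, and the supersingular points by the roots of $\Theta_n$.

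These covers arise as follows. If $T=px^{p-1}$ is a $p$-adic unit and $f_c(x)-x$ is integral, then on the unit disc about $x$ the map $f_c$ reduces to $z\mapsto z^p+Tz$ plus a constant. The periodic points of $z^p+Tz$ are torsion points of the Carlitz module, an observation that Morton used over finite fields in \cite{Morton97}.

Put $A=\FF_p[T]$ and $|M|=p^{\deg M}$. The \textbf{Carlitz module} is the $\FF_p$-algebra homomorphism $M\mapsto C_M$ from $A$ to the additive polynomials in $A[u]$, under composition, determined by
\[
C_T(u)=u^p+Tu.
\]
For monic $M$, the polynomial $C_M$ is monic of degree $|M|$, and $\partial C_M/\partial u=M$. Its roots form an $A$-module isomorphic to $A/M$, and $K_M$ is its splitting field over $\FF_p(T)$. Sorting the roots by their order gives a factorization
\[
C_M=\prod_{N\mid M}\Lambda_N,
\]
where $\Lambda_N\in A[u]$ is monic of degree $\varphi(N)$.

\begin{thm}[{\cite{Hayes}, \cite[Ch.~12]{Rosen}}]\label{Thm: Hayes}
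Let $M\in A$ be monic and nonconstant.
\begin{enumerate}[\textup(a\textup)]
\item The Galois group of $K_M/\FF_p(T)$ is $(A/M)^\times$, and $\FF_p$ is algebraically closed in $K_M$.
\item The extension is unramified outside $\infty$ and the divisors of $M$. The inertia group at $\infty$ is $\FF_p^\times$.
\item If $P$ is irreducible and $P^r$ exactly divides $M$, with $r\geq1$, then the inertia group at $P$ is $(A/P^r)^\times$. The exponent of the different, divided by the ramification index, is $r-1/(|P|-1)$.
\item For monic irreducible $P$, the polynomial $\Lambda_P=C_P(u)/u$ is Eisenstein at $P$, with constant term $P$.
\end{enumerate}
\end{thm}

We note three properties of the polynomials $\Theta_n$. First, $T\nmid\Theta_n$. Second, $\Theta_n$ is squarefree if $p\nmid n$. Third, $\gcd(\Theta_m,\Theta_n)=\Theta_{\gcd(m,n)}$, so each monic divisor of $\Theta_n$ lies in $\MM_m$ for exactly one $m\mid n$. Throughout, $k$ denotes $\bar{\FF}_p$.

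\section{The geometry of $Y_1(n)$}\label{Sec: Geometry}

\begin{thm}[\cite{Bousch,LS,Morton96,GaoOu}]\label{Thm: Bousch}
For all $d\geq2$ and $n\geq1$, the curve $Y_1(n)$ is nonsingular and geometrically irreducible in characteristic zero.
\end{thm}

We need the genus when $n$ is prime. The formula is a special case of one in \cite{Morton96}. We include a short proof because the same embedding will give our integral model. It takes the points of an orbit as coordinates, as Faber, Hutz and Stoll did for pre-image curves \cite[\S4]{FHS}.

\begin{lem}\label{Lem: Genus}
Let $n$ be prime, and put $a=(n-1)(d-1)$. The genus $g$ of $X_1(n)$ satisfies
\[
2g-2=(a-2)(d^{n-1}-1)-a.
\]
\end{lem}

\begin{proof}
Give $\PP^n$ the coordinates $(x_0:\dots:x_{n-1}:h)$, read indices modulo $n$, and let $V$ be defined by
\[
x_i^d-x_0^d=(x_{i+1}-x_1)h^{d-1},\qquad 1\leq i\leq n-1.
\]
Setting $c=x_1-x_0^d$ identifies the chart $h=1$ with the plane curve $f_c^n(x_0)=x_0$. The section $h=0$ consists of $d^{n-1}$ reduced points. So $V$ is a complete intersection curve, nonsingular at infinity, with dualizing sheaf $\OO_V((n-1)d-n-1)=\OO_V(a-2)$.

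By Theorem~\ref{Thm: Bousch}, $V$ is the union of $X_1(n)$ and the line $x_0=\dots=x_{n-1}$. Let $I$ be their intersection number in the plane. Adjunction on the line gives $a-2=-2+I$. Adjunction on $X_1(n)$ gives $(a-2)(d^{n-1}-1)=2g-2+I$.
\end{proof}

Let $X$ be a complete nonsingular curve over $\bar{\QQ}_p$. By a \textbf{component valuation} of $X$ we mean a valuation of $\bar{\QQ}_p(X)$ that extends the $p$-adic valuation and whose residue field is transcendental over $k$. That residue field is a function field of one variable, and we call its genus the genus of the valuation.

\begin{thm}[Genus inequality; see \cite{GMP}]\label{Thm: Genus inequality}
The sum of the genera of finitely many distinct component valuations of $X$ is at most the genus of $X$.
\end{thm}

\begin{cor}\label{Cor: Test}
Suppose that $X$ has two component valuations of positive genus, or one whose genus is positive and smaller than that of $X$. Then $X$ does not have potentially good reduction.
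\end{cor}

\begin{proof}
A smooth proper model provides a component valuation of the same genus as $X$. By Theorem~\ref{Thm: Genus inequality}, all the others would then have genus zero.
\end{proof}

\section{A projective model of $X_1(n)$ over $\ZZ_p[\zeta_p]$}\label{Sec: Model}

In this section $d=p$ and $n\geq2$. Choose $\eta$ with $\eta^{p-1}=-p$, and put $\OO=\ZZ_p[\eta]=\ZZ_p[\zeta_p]$. We replace the coordinates $(x,c)$ by
\[
y=\eta x,\qquad u=f_c(x)-x.
\]
Consider the homogeneous polynomial
\[
G(y,z)=(x+z)^p-x^p=\sum_{j=1}^{p}\binom pj\eta^{j-p}y^{p-j}z^j .
\]
For $1\leq j<p$ the $j$-th coefficient has $p$-adic valuation $(j-1)/(p-1)$, and the first coefficient is $-1$. Hence $G\in\OO[y,z]$ and
\begin{equation}\label{Eq: G}
G(y,z)\equiv z^p+Tz=C_T(z)\pmod\eta,\qquad\text{where } T=-y^{p-1}.
\end{equation}

The quantities $z_i=f_c^i(x)-x$ satisfy $z_0=0$ and $z_{i+1}=u+G(y,z_i)$. So $z_n$ is a polynomial in $\OO[y,u]$ that is monic in $u$, and it reduces to $C_{\Theta_n}(u)$. By induction on $n$ and division by monic polynomials, $\Phi_n$ also lies in $\OO[y,u]$ and is monic in $u$, and
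\begin{equation}\label{Eq: Factorization}
\Phi_n\equiv\prod_{M\in\MM_n}\Lambda_M(u)\pmod\eta.
\end{equation}

Now give $\PP^n_\OO$ the coordinates $(y:z_1:\dots:z_{n-1}:h)$, put $z_n=0$, and define $\VV\subset\PP^n_\OO$ by
\[
G(y,z_i)=(z_{i+1}-z_1)h^{p-1},\qquad1\leq i\leq n-1.
\]
Eliminating $z_2,\dots,z_{n-1}$ and setting $u=z_1$ identifies the chart $h=1$ with the subscheme $\prod_{m\mid n}\Phi_m=0$ of $\Spec\OO[y,u]$. Let $\XX$ be the closure in $\VV$ of the subscheme $\Phi_n=0$.

\begin{prop}\label{Prop: Model}
\mbox{}
\begin{enumerate}[\textup(a\textup)]
\item The scheme $\XX$ is a flat projective model of $X_1(n)$. The map $(y:h)\colon\XX\to\PP^1_\OO$ is finite, and it is \'etale along $h=0$. The fiber $h=0$ is a disjoint union of $\OO$-points.
\item The special fiber is reduced. Its components are the closures $\Gamma_M$ of the curves $\Lambda_M=0$, for $M\in\MM_n$. Each is geometrically irreducible, with function field $K_{TM}$.
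\item The automorphism $\sigma$ extends to $\XX$. It preserves each $\Gamma_M$ and acts on it by $(y,u)\mapsto(y,C_T(u))$.
\end{enumerate}
\end{prop}

\begin{proof}
As $G(0,z)=z^p$, no point of $\VV$ has $y=h=0$. Hence the linear projection $(y:h)$ is finite on $\VV$. Along $h=0$ we may take $y=1$, and the equations become $G(1,z_i)=0$. Since $G(1,z)\equiv z^p-z$, the Jacobian matrix with respect to the $z_i$ is invertible there, and Hensel's lemma shows that the fiber consists of $p^{n-1}$ disjoint $\OO$-points.

In particular, $\VV$ is smooth over $\OO$ along $h=0$, so its irreducible components do not meet there. Thus $\XX$ agrees with $\VV$ near each of its points at infinity. The affine part of $\XX$ is free over $\OO[y]$, and the generic fiber of that part is nonsingular by Theorem~\ref{Thm: Bousch}. This proves (a).

In characteristic $p$, the relation $T=-y^{p-1}$ says that $y$ is a nonzero root of $C_T$, so $\FF_p(y)=K_T$. As $M$ is prime to $T$, adjoining a root of $\Lambda_M$ gives $K_{TM}$. By Theorem~\ref{Thm: Hayes}(a), this is an extension of degree $\varphi(M)$ with constant field $\FF_p$. Together with \eqref{Eq: Factorization}, this proves (b).

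Finally, $\sigma$ is induced by the linear map $y\mapsto y+\eta z_1$, $z_i\mapsto z_{i+1}-z_1$, $h\mapsto h$. It is defined over $\OO$ and has finite order, so it is an automorphism of $\XX$. Modulo $\eta$ it fixes $y$ and sends $u$ to $C_T(u)$. Since $T$ is a unit modulo $M$, it permutes the roots of $\Lambda_M$.
\end{proof}

The next proposition completes the proof of Theorem~\ref{Thm: Semistable}.

\begin{prop}\label{Prop: Nodes}
Suppose that $\Theta_n$ is squarefree. Then each $\Gamma_M$ is nonsingular, and the singular points of the special fiber of $\XX$ are the ordinary double points described in Theorem~\textup{\ref{Thm: Semistable}(b)}.
\end{prop}

\begin{proof}
There are no singular points at infinity, so we work in the $(y,u)$-plane over $k$. For monic $N$, let $\GG_N$ be the curve $C_N(u)=0$. It is a finite group scheme over the $y$-line, \'etale wherever $N(T)\neq0$. The affine part of the special fiber is a union of components of $\GG_{\Theta_n}$. We therefore examine $\GG_{\Theta_n}$ over a point $y_0$ at which some irreducible factor $P$ of $\Theta_n$ vanishes.

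Since $P\neq T$, there are $(p-1)\deg P$ such points for each $P$, and $s=P(T)$ is a local parameter at each. Write $\Theta_n=PN$. As $P$ and $N$ are coprime, addition is an isomorphism from the fiber product of $\GG_P$ and $\GG_N$ onto $\GG_{\Theta_n}$. The factor $\GG_N$ is \'etale over $y_0$. By Theorem~\ref{Thm: Hayes}(d), the factor $\GG_P$ has a single point over $y_0$, with completed local ring
\[
k[[s,w]]/\bigl(w\,\Lambda_P(w)\bigr),\qquad \Lambda_P(w)\equiv s\pmod w .
\]
The elements $w$ and $\Lambda_P(w)$ generate the maximal ideal, so this is an ordinary double point. Hence so is every point of $\GG_{\Theta_n}$ over $y_0$.

These points correspond to the points of $\GG_N$ over $y_0$. For each $M\mid N$, exactly $\varphi(M)$ of the latter lie on $\Lambda_M=0$. At a corresponding double point, the branch $w=0$ lies on $\Lambda_M=0$. The other branch lies on $\Lambda_{MP}=0$, because the sum of torsion points of orders $M$ and $P$ has order $MP$. So the two branches always belong to different components. Keeping only the components indexed by $\MM_n$ gives the result.
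\end{proof}

\begin{cor}
Let $d=p$ and $p\nmid n$. The Jacobian of $X_1(n)$ has semistable reduction over $\QQ_p(\zeta_p)$, of toric rank
\[
(p-1)\sum_{M\in\MM_n}\varphi(M)\,(n-1-\deg M)\;-\;\#\MM_n+1 .
\]
For $p=2$, this number is the exponent of $2$ in its conductor.
\end{cor}

\begin{proof}
The displayed number is the first Betti number of the dual graph of the special fiber.
\end{proof}

\section{Potentially good reduction}\label{Sec: Criterion}

In this section we prove Theorem~\ref{Thm: Criterion}. Now $d$ is any multiple of $p$, and $n\geq2$. We no longer construct a whole model, but only certain component valuations. The rescaling below is the familiar degeneration of Kummer covers to Artin--Schreier covers \cite{SOS}. Put
\[
e=\frac{p-1}{\gcd(p-1,d-1)},\qquad D(M)=\sum_{P^r\,\|\,M}\Bigl(r-\frac1{|P|-1}\Bigr)\deg P ,
\]
where the sum is over the monic irreducible divisors $P$ of $M$.

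\begin{lem}\label{Lem: E}
The polynomial $E(w)=\bigl((1+\eta w)^d-1\bigr)/(d\eta)$ lies in $\OO[w]$ and reduces to $w-w^p$.
\end{lem}

\begin{proof}
The coefficient of $w^j$ is $\binom{d-1}{j-1}\eta^{j-1}/j$. The number $\eta^{j-1}/j$ equals $1$ for $j=1$ and $-1$ for $j=p$. For all other $j$ it has positive valuation. Finally, $\binom{d-1}{p-1}\equiv1\pmod p$ because $p\mid d$.
\end{proof}

\begin{prop}\label{Prop: Valuations}
The curve $X_1(n)$ has pairwise distinct component valuations $\nu_M$, for $M\in\MM_n$, whose genera $g_M$ satisfy
\begin{equation}\label{Eq: gM}
2g_M-2=\varphi(M)\Bigl((d-1)D(M)-1-\frac1e\Bigr).
\end{equation}
In particular, $g_M>0$ whenever $(d-1)D(M)\geq2$.
\end{prop}

\begin{proof}
Choose $\kappa\in\bar{\QQ}_p$ with $\kappa^{d-1}=-d$, and use the coordinates
\[
y=\kappa x,\qquad b=\frac{f_c(x)-x}{\eta x}.
\]
Put $T=dx^{d-1}=-y^{d-1}$. The affine map $w\mapsto x(1+\eta w)$ sends $0$ to $x$, and it conjugates $f_c$ to
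\[
\psi(w)=b+T\,E(w).
\]
So $f_c^m(x)=x$ if and only if $\psi^m(0)=0$.

Give $\bar{\QQ}_p(y)$ the Gauss valuation, with residue field $k(y)$. Choose $\theta$ algebraic over $k(y)$ with $\theta^{p-1}=-T$. By Lemma~\ref{Lem: E}, the reduction of $\psi$ satisfies $\theta\bar\psi(w)=\theta b+C_T(\theta w)$. Therefore $\psi^m(0)$, viewed as a polynomial in $b$, reduces to the separable polynomial $\theta^{-1}C_{\Theta_m}(\theta b)\in k[y][b]$.

Let $M\in\MM_n$, let $u$ be a root of $\Lambda_M$, and put $F_M=k(y,u/\theta)$. By Hensel's lemma, $u/\theta$ lifts to a root $b$ of $\psi^n(0)$ in the unramified extension of the henselization of $\bar{\QQ}_p(y)$ with residue field $F_M$. For each proper divisor $m$ of $n$ we have $C_{\Theta_m}(u)\neq0$, so $b$ is not a root of $\psi^m(0)$. Thus $(y,b)$ is a generic point of $Y_1(n)$, and we obtain a component valuation $\nu_M$ with residue field $F_M$. The residue $\bar b$ determines $M$ as the order of $\theta\bar b$, so these valuations are distinct.

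It remains to compute the genus of $F_M$. The field $k(T,\theta,u)=kK_{TM}$ has Galois group $\FF_p^\times\times(A/M)^\times$ over $k(T)$. The stabilizer of $u/\theta$ is the diagonal copy of $\FF_p^\times$, which is the inertia group at $\infty$. By Theorem~\ref{Thm: Hayes}, the extension $k(T,u/\theta)/k(T)$ is therefore Galois of degree $\varphi(M)$, and it ramifies only at the following places:
\begin{itemize}
\item at $T=0$, tamely, with index $p-1$;
\item at the roots of $M$, with the same ramification index and different as $K_M$.
\end{itemize}
Its Galois group is generated by the inertia groups at the roots of $M$.

The extension $k(y)/k(T)$ is tame of degree $d-1$ and is branched at most over $0$ and $\infty$. So it is linearly disjoint from $k(T,u/\theta)$, and $[F_M:k(y)]=\varphi(M)$. The ramification index of $F_M$ over $y=0$ is $e$, by Abhyankar's lemma. Each $P\mid M$ vanishes at $(d-1)\deg P$ points of the $y$-line. The Riemann--Hurwitz formula now gives \eqref{Eq: gM}.
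\end{proof}

\begin{remark}
For $d=p$ we may take $\kappa=\eta$ and $\theta=y$. Then $\nu_M$ is the valuation attached to $\Gamma_M$, and $g_M$ is its geometric genus. For $d=2$ one finds the following special fibers.
\[
\begin{array}{c|c|c|c|c}
n&\text{genera of components}&\text{double points}&\text{toric rank}&\text{genus of }X_1(n)\\\hline
5&14&0&0&14\\
7&3,\ 3,\ 78&42&40&124\\
9&124,\ 496&126&125&745
\end{array}
\]
\end{remark}

\begin{prop}\label{Prop: Reducible}
If $\Theta_n$ is reducible, then $X_1(n)$ does not have potentially good reduction at $p$.
\end{prop}

\begin{proof}
Let $P$ be an irreducible factor of $\Theta_n$ of least degree, and put $M=\Theta_n/P$. Then $\deg M\geq(n-1)/2$, which exceeds $\deg\Theta_m$ for every proper divisor $m$ of $n$. So both $M$ and $\Theta_n$ lie in $\MM_n$. Also $D(\Theta_n)\geq D(M)$. If
\begin{equation}\label{Eq: Enough}
(d-1)D(M)\geq2,
\end{equation}
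then $\nu_M$ and $\nu_{\Theta_n}$ both have positive genus, and Corollary~\ref{Cor: Test} applies.

Suppose that $p$ is odd. Then $D(M)\geq\frac12\deg M$. So \eqref{Eq: Enough} holds if $d\geq5$, and also if $d=3$ and $\deg M\geq2$. This leaves only $(d,n)=(3,3)$.

Suppose that $p=2$. Then $n\geq4$ and $\deg M\geq2$. A factor $(T+1)^r$ contributes $r-1$ to $D(M)$, and every other prime power factor contributes at least two thirds of its degree. Hence $D(M)\geq\frac23(\deg M-1)$. This gives \eqref{Eq: Enough} if $d\geq4$. For $d=2$ it gives \eqref{Eq: Enough} when $\deg M\geq4$, which covers $n=6$ and $n\geq8$. For $n=7$ the polynomial $M$ is an irreducible cubic, and $D(M)=18/7$. As $\Theta_5$ is irreducible, this leaves only $(d,n)=(2,4)$.

For $(d,n)=(3,3)$ we have $\Theta_3=(T-1)^2$ and $g_{\Theta_3}=4$, whereas $X_1(3)$ has genus $7$ by Lemma~\ref{Lem: Genus}. For $(d,n)=(2,4)$ we have $\Theta_4=(T+1)^3$ and $g_{\Theta_4}=1$, whereas $X_1(4)$ has genus $2$ \cite{Morton98}. Corollary~\ref{Cor: Test} applies in both cases.
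\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Criterion}]
By Proposition~\ref{Prop: Reducible} we may assume that $\Theta_n$ is irreducible. Then $n$ is prime and $\MM_n=\{\Theta_n\}$. If $d=p$, Proposition~\ref{Prop: Nodes} shows that $\XX$ is smooth over $\ZZ_p[\zeta_p]$.

Now let $d\geq2p$. Put $a=(n-1)(d-1)\geq3$ and $Q=p^{n-1}$. Formula \eqref{Eq: gM} becomes
\[
2g_{\Theta_n}-2=\Bigl(a-1-\frac1e\Bigr)(Q-1)-a .
\]
We have $d^{n-1}-1>2(Q-1)$ and $2(a-2)\geq a-1$. So by Lemma~\ref{Lem: Genus}, $g_{\Theta_n}$ is smaller than the genus of $X_1(n)$. If $Q\geq3$, then
\[
2g_{\Theta_n}-2\geq2(a-2)-a\geq-1 .
\]
Thus $g_{\Theta_n}>0$, and Corollary~\ref{Cor: Test} rules out potentially good reduction.

There remains the case $Q=2$, that is, $p=n=2$. With $t=f_c(x)/x$, the curve $X_1(2)$ is birational to
\[
x^{d-1}\,\frac{t^d-1}{t-1}=-1,
\]
and its genus is $(d-2)(d-3)/2$ by Lemma~\ref{Lem: Genus}. For $d=4$ it is a cyclic cubic cover of the line with three branch points. This is a curve of genus one with $j$-invariant $0$, so it has potentially good reduction.

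For $d\geq6$, choose a $d$-th root of unity $\xi\neq\pm1$, and put $t=\xi(1+\eta w)$, where now $\eta=-2$. The equation becomes
\[
x^{1-d}=\frac{d\eta}{1-\xi}\cdot\frac{E(w)}{1+\varepsilon w},\qquad\varepsilon=\frac{\xi\eta}{\xi-1}.
\]
Since $|\xi-1|_2>|2|_2$, we have $|\varepsilon|_2<1$. Take $y$ to be the constant multiple of $1/x$ that absorbs the factor $d\eta/(1-\xi)$, and extend the Gauss valuation in $w$. We obtain a component valuation with residue curve $y^{d-1}=w^2+w$. Its genus $(d-2)/2$ is positive and smaller than $(d-2)(d-3)/2$. Corollary~\ref{Cor: Test} completes the proof.
\end{proof}

\section{The quadratic curves $X_0(n)$}\label{Sec: Quadratic}

Throughout this section $d=p=2$, so that $\OO=\ZZ_2$, and $T=y$ on the special fiber. We use the fact that the quotient of a projective semistable curve over a discrete valuation ring by a finite group is semistable, and is smooth if the original curve is \cite[Prop.~10.3.48]{Liu}.

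\begin{lem}\label{Lem: Quotient}
Let $M\in\MM_n$ satisfy $\varphi(M)>3n/2$. Then the restriction of $\nu_M$ to $X_0(n)$ has positive genus.
\end{lem}

\begin{proof}
By Proposition~\ref{Prop: Model}, $\Gamma_M$ has $\varphi(M)$ nonsingular points at infinity, all defined over $\FF_2$. It also has $\varphi(M)$ nonsingular geometric points over $y=0$. On the latter, $\sigma$ acts by $u\mapsto u^2$, which is the Frobenius map. So the quotient by $\sigma$ of the normalization of $\Gamma_M$ has at least $2\varphi(M)/n>3$ points over $\FF_2$. It therefore has positive genus.

The valuation $\nu_M$ is invariant under $\sigma$. Hence $k(\Gamma_M)^\sigma$ is a finite purely inseparable extension of the residue field of the restricted valuation, and the two fields have the same genus.
\end{proof}

For $M$ prime to $T$ we have
\begin{equation}\label{Eq: phi}
\varphi(M)\geq3^{(\deg M-1)/2},\qquad\text{and}\qquad \varphi(M)\geq3^{(\deg M)/2}\ \text{ if } T+1\nmid M.
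\end{equation}
Indeed, $\varphi((T+1)^r)=2^{r-1}$, and $2^j-1\geq3^{j/2}$ for $j\geq2$.

\begin{proof}[Proof of Theorem~\ref{Thm: Quadratic}]
If $\Theta_n$ is irreducible, then $\XX$ is smooth over $\ZZ_2$, and so is $\XX/\langle\sigma\rangle$.

Suppose that $\Theta_n$ is reducible, and take $M=\Theta_n/P$ as in the proof of Proposition~\ref{Prop: Reducible}. Then $\varphi(M)>3n/2$ unless $n=7$. For $n\geq15$ this follows from \eqref{Eq: phi} and $\deg M\geq(n-1)/2$. For even $n\geq8$ it follows from \eqref{Eq: phi} and $\deg M=n-2$. For $n=6$ and $n=9$ we have $\varphi(M)=12$ and $63$, respectively. The values $n=5,11,13$ do not occur.

So for $n\neq7$, Lemma~\ref{Lem: Quotient} applies to both $M$ and $\Theta_n$. The two valuations are distinct and $\sigma$-invariant, so they have distinct restrictions to $X_0(n)$. Corollary~\ref{Cor: Test} rules out potentially good reduction. For $n=7$, the components $\Gamma_M$ and $\Gamma_{\Theta_7}$ meet in $21$ points. Their images in the semistable model $\XX/\langle\sigma\rangle$ meet in at least three points, so the Jacobian of $X_0(7)$ has positive toric rank. This proves (a).

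If $n$ is odd, then $\XX/\langle\sigma\rangle$ is a semistable model of $X_0(n)$ over $\ZZ_2$. The genus of $X_0(n)$ is positive, by \eqref{Eq: phi} and Lemma~\ref{Lem: Quotient} applied to $\Theta_n$. But no nonzero abelian variety over $\QQ$ is semistable at $2$ and has good reduction at every odd prime \cite{BK}, \cite[Thm.~1.1]{Schoof}. This proves (b).
\end{proof}

\section{H\'enon maps}\label{Sec: Henon}

In this section we prove Theorem~\ref{Thm: Henon}. The curve of periodic solutions of \eqref{Eq: Henon} degenerates modulo $2$ to a union of abelian covers of the line, as in \S\ref{Sec: Model}. We will show that enough of the double points are smoothed in characteristic zero to join all the components of exact period $n$.

If $|\delta|_2>1$, the substitution $x_i\mapsto x_{-i}/\delta$, $c\mapsto c/\delta^2$ identifies $Y_\delta(n)$ with $Y_{1/\delta}(n)$. So we may assume that $\delta$ is integral and that $\delta^n-1$ is a unit. Let $\OO$ now be the ring of integers of a finite extension of $\QQ_2(\delta,\mu_n)$. We enlarge it freely, so that all the components and points considered below are defined over $\OO$ or its residue field.

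Put $U=\mu_n\smallsetminus\{1\}$, and write an $n$-periodic sequence as
\[
x_i=\frac y2+\sum_{\alpha\in U}w_\alpha\alpha^i .
\]
It satisfies \eqref{Eq: Henon} for some $c$, necessarily unique, if and only if $x_i^2-x_{i+1}-\delta x_{i-1}$ is independent of $i$. Since $n$ is odd, each $\alpha\in U$ has a unique square root $\sqrt\alpha$ in $U$. The condition is then the vanishing, for all $\alpha\in U$, of
\begin{equation}\label{Eq: Fourier}
F_\alpha=(y-t_\alpha)w_\alpha+w_{\sqrt\alpha}^2+2B_\alpha,
\qquad t_\alpha=\alpha+\frac\delta\alpha,\qquad
B_\alpha=\sum_{\beta\gamma=\alpha}w_\beta w_\gamma .
\end{equation}
Here the sum is over unordered pairs $\{\beta,\gamma\}$ of distinct elements of $U$. For $\alpha\neq\beta$, the difference
\[
t_\alpha-t_\beta=(\alpha-\beta)\Bigl(1-\frac{\delta}{\alpha\beta}\Bigr)
\]
is a unit, by our hypothesis on $\delta$.

Let $R_n=\OO[y,w_\alpha:\alpha\in U]/(F_\alpha:\alpha\in U)$. Call a subset $S\subset U$ \textbf{stable} if it is closed under squaring.

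\begin{lem}\label{Lem: Henon fiber}
\mbox{}
\begin{enumerate}[\textup(a\textup)]
\item The ring $R_n$ is finite and flat over $\OO[y]$.
\item The geometric components of the special fiber of $\Spec R_n$ are curves $\Gamma_S$ indexed by the stable sets $S$. The function $w_\alpha$ vanishes identically on $\Gamma_S$ if and only if $\alpha\notin S$.
\item Each $\Gamma_S$ lies on exactly one irreducible component $Z_S$ of $\Spec R_n$, and every irreducible component is of the form $Z_S$.
\end{enumerate}
\end{lem}

\begin{proof}
The quadratic forms $w_{\sqrt\alpha}^2+2B_\alpha$ reduce to the squares of the $n-1$ variables $w_\alpha$. By Nakayama's lemma, the ideal they generate contains every monomial of degree $n$ in these variables. The remaining terms of \eqref{Eq: Fourier} are linear in the $w_\alpha$, so $R_n$ is finite over $\OO[y]$. It is cut out by $n-1$ equations in $n-1$ variables, so it is also flat.

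Modulo $2$, the equations separate according to the orbits of squaring on $U$. Consider an orbit $\{\alpha,\alpha^2,\dots,\alpha^{2^{r-1}}\}$ of length $r$, and note that $r\geq2$. Away from the points $y=t_\beta$, the relations $w_{\beta^2}=w_\beta^2/(y-t_{\beta^2})$ express all the variables of the orbit in terms of $w_\alpha$. Going once around the orbit, we find that either $w_\alpha=0$ or
\begin{equation}\label{Eq: Kummer}
w_\alpha^{2^r-1}=\prod_{j=1}^{r}\bigl(y-t_{\alpha^{2^j}}\bigr)^{2^{r-j}} .
\end{equation}
(For $\delta=0$ these are the relations satisfied by Thakur's Gauss sums \cite{Thakur}.)

The Kummer cover \eqref{Eq: Kummer} is totally ramified over the points $t_\beta$ with $\beta$ in the orbit, and unramified elsewhere. Different orbits thus give covers with disjoint branch loci, and every fiber product of covers from distinct orbits is irreducible. Let $\Gamma_S$ be the closure of the fiber product over the orbits contained in $S$, with $w_\alpha=0$ for $\alpha\notin S$. By flatness there are no other components. This proves (b).

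Modulo $2$, the matrix $(\partial F_\alpha/\partial w_\beta)$ is diagonal with entries $y-t_\alpha$. So $R_n$ is \'etale over $\OO[y]$, and hence regular, at the generic point of $\Gamma_S$. This gives the first assertion of (c). By (a), every irreducible component of $\Spec R_n$ surjects onto $\Spec\OO[y]$, and so it contains some $\Gamma_S$.
\end{proof}

\begin{lem}\label{Lem: Link}
Let $S$ be stable, and suppose that $\zeta\in U\smallsetminus S$ is a product of two elements of $S$. Let $S'$ be the smallest stable set containing $S$ and $\zeta$. Then $Z_S=Z_{S'}$.
\end{lem}

\begin{proof}
We first find a point of $\Gamma_S$ over $y=t_\zeta$ at which $B_\zeta\neq0$. The fiber of $\Gamma_S$ over $t_\zeta$ is a torsor under the product of the groups $\mu_{2^r-1}$, one for each orbit in $S$. For $\beta\in S$, the function $w_\beta$ is nowhere zero on this fiber and transforms by a character $\chi_\beta$. This character is an isomorphism on the factor belonging to the orbit of $\beta$ and is trivial on the other factors. Moreover $\chi_{\beta^2}=\chi_\beta^2$.

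On $\Gamma_S$, the function $B_\zeta$ is the sum of $w_\beta w_\gamma$ over the pairs of distinct elements of $S$ with $\beta\gamma=\zeta$. There is at least one such pair, because $\zeta$ is not the square of an element of the stable set $S$. We claim that $\chi_\beta\chi_\gamma$ determines the pair. If $\beta$ and $\gamma$ lie in different orbits, the character is nontrivial on two factors, and its restrictions to them determine $\beta$ and $\gamma$. If they lie in one orbit of length $r$, it is trivial on the other factors and has exponent $2^i+2^j$ on this one, with $0\leq i<j<r$. The case $r=2$ would force $\beta\gamma=1$. So $r\geq3$ and $0<2^i+2^j<2^r-1$, and the character determines the orbit, $i$ and $j$. This proves the claim. By the linear independence of characters, $B_\zeta$ is nonzero at some point $\xi$ of the fiber.

Over $y=t_\zeta$ in the special fiber, the equations \eqref{Eq: Fourier} force all the variables in the orbit of $\zeta$ to vanish. Forgetting these variables maps $\Gamma_{S'}$ onto $\Gamma_S$, so $\xi$ also lies on $\Gamma_{S'}$. It now suffices to show that the completed local ring of $R_n$ at $\xi$ is a domain.

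Put $s=y-t_\zeta$ and $w=w_\zeta$. For $\alpha\neq\zeta$ the element $y-t_\alpha$ is a unit at $\xi$. By the implicit function theorem, the equations $F_\alpha=0$ with $\alpha\neq\zeta$ express the remaining $w_\alpha$ as power series in $\OO[[s,w]]$. Let $r$ be the length of the orbit of $\zeta$. Following that orbit from $\zeta$ to $\sqrt\zeta$ gives
\[
w_{\sqrt\zeta}\equiv\epsilon\,w^{2^{r-1}}\pmod2
\]
for some unit $\epsilon$. Squaring, we obtain
\[
F_\zeta\equiv w\bigl(s+\epsilon^2w^{2^r-1}\bigr)+2B_\zeta\pmod4 .
\]
By the choice of $\xi$, the series $B_\zeta$ is a unit. After a change of variables, the completed local ring is therefore $\OO[[v,v']]/(vv'+2)$. This is a two-dimensional hypersurface with at most an isolated singularity. Hence it is a normal local ring, and in particular a domain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: Henon}]
Let $S$ be stable. Suppose first that $S\subset\mu_m$ for a proper divisor $m$ of $n$. Then $\Gamma_S$ lies in the closed subscheme of $\Spec R_n$ on which $w_\alpha=0$ for all $\alpha\notin\mu_m$. This subscheme is $\Spec R_m$. It is finite and flat over $\OO[y]$, so it is a union of irreducible components of $\Spec R_n$. Hence $Z_S\subset\Spec R_m$, and the generic fiber of $Z_S$ consists of sequences of period dividing $m$.

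Suppose next that $S$ generates $\mu_n$ and that $S\neq U$. Then $S\cup\{1\}$ is not closed under multiplication. So Lemma~\ref{Lem: Link} gives a strictly larger stable set $S'$ with $Z_S=Z_{S'}$. Repeating this step, we find $Z_S=Z_U$.

Thus every solution of exact period $n$ lies on $Z_U$. Conversely, no $w_\alpha$ vanishes identically on $Z_U$, so its generic point has exact period $n$. It follows that $Y_\delta(n)$ is the generic fiber of $Z_U$, which is geometrically irreducible by our choice of $\OO$.

Finally, the normalization of $\Gamma_U$ is a tame Galois cover of the line with $n-1$ branch points, each of index at least $3$. For $n=5$ each index is $15$. By the Riemann--Hurwitz formula, its genus is at least $2$ for all odd $n\geq5$. Theorem~\ref{Thm: Genus inequality} gives the same bound for $Y_\delta(n)$.
\end{proof}

\end{document}
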